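\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{maintheorem}[para]{Main Theorem}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\renewcommand\epsilon{\varepsilon}
\newcommand\HH{{\mathbf H}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\RR{{\mathbf R}}
\newcommand\CC{{\mathbf C}}
\newcommand\sph{\widehat{\mathbf C}}
\newcommand\EE{{\mathbf E}}
\newcommand\ed{{\mathsf e}}
\newcommand\de{{\overline{\mathsf e}}}
\DeclareMathOperator{\rank}{rank}
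\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short loops in $\MakeLowercase{k}$-free hyperbolic $3$-manifolds]{The asymptotically sharp rank bound for short loops in $\MakeLowercase{k}$-free hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guzman and Shalen showed that a closed, orientable, hyperbolic $3$-manifold with $k$-free fundamental group, $k\ge3$, has a point at which every set of loops of length $<\log(2k-1)$ generates a group of rank at most $k-3$. We prove that the best possible bound in this theorem is $(c+o(1))k$, for a constant $c$ with $0.9945<c\le0.9955$. The constant is the extremal density in a planar packing problem for M\"obius transformations. The bound $0.9955k-2$ holds for every $k\ge3$, and every closed hyperbolic $3$-manifold has finite covers that are asymptotically extremal.
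\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer. A group is called {\it $k$-free} when all of its subgroups that can be generated by $k$ elements are free, and the same term is applied to a hyperbolic manifold with such a fundamental group. For a point $P$ of a hyperbolic manifold $M$ and a number $\lambda>0$, we write $S_\lambda(P)\subset\pi_1(M,P)$ for the set of classes of loops at $P$ that are shorter than $\lambda$.

The geometric consequences of $k$-freeness rest on the $\log(2k-1)$ Theorem of \cite{Paradoxical}, \cite{ACCS} and \cite{ACS}: among $k$ free generators of a discrete free subgroup of ${\rm Isom}_+(\HH^3)$, at least one moves any given point by $\log(2k-1)$ or more. It follows that if $M$ is a $k$-free, closed, orientable, hyperbolic $3$-manifold, then every subset of $S_{\log(2k-1)}(P)$ generates a group of rank at most $k-1$, whatever the point $P$. Guzman and Shalen \cite{GS} proved that for $k\ge3$ a suitable choice of $P$ lowers this bound to $k-3$. Their theorem contains the cases $k=3$ and $k=4$, which had been used in \cite{ACCS} and \cite{CS} to estimate volumes, and it strengthens the result of \cite{Guzman} for $k=5$. They later refined the case $k=4$ in \cite{GS2}. Versions of the $\log(2k-1)$ Theorem for Fuchsian groups and in terms of entropy are given in \cite{He} and \cite{BM}.

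We determine the best possible form of the Guzman--Shalen theorem to first order in $k$.

\begin{maintheorem}\label{main}
There are absolute constants $c$ and $C$, with $0.9945<c\le0.9955$, for which the following assertions hold.
\begin{enumerate}
\item Let $k\ge3$ be an integer, and let $M$ be a $k$-free, closed, orientable, hyperbolic $3$-manifold. Then $M$ has a point $P$ such that every $T\subset S_{\log(2k-1)}(P)$ satisfies
$$\rank\langle T\rangle\le\min\bigl(0.9955k-2,\ ck+Ck^{8/9}\bigr).$$
\item Let $M_0$ be a closed, orientable, hyperbolic $3$-manifold, and let $\epsilon>0$. For every sufficiently large $k$, there is a $k$-free finite cover $M$ of $M_0$ such that, for every $P\in M$, some $T\subset S_{\log(2k-1)}(P)$ satisfies $\rank\langle T\rangle\ge(c-\epsilon)k$.
\end{enumerate}
\end{maintheorem}

Thus the least integer that can replace $k-3$ in the theorem of \cite{GS} is asymptotic to $ck$. Since ranks are integers, Assertion (1) contains that theorem. It gives the same bound for $k\le222$, and a strictly smaller one for all $k\ge223$. The constant $c$ is defined in \ref{pattern} by an extremal problem in the plane. We do not obtain a closed form for it, nor the exact optimal bound for individual $k$.

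The proof treats all large lengths at once (Theorem \ref{restated}). It therefore also shows how far the length can be increased if the rank bound is left unchanged.

\begin{corollary}\label{length}
Let $\lambda_k$ be the supremum of the numbers $\lambda$ such that every $k$-free, closed, orientable, hyperbolic $3$-manifold has a point $P$ with $\rank\langle T\rangle\le k-3$ for all $T\subset S_\lambda(P)$. Then $\lambda_k=\log(2k/c)+o(1)$ as $k\to\infty$.
\end{corollary}

The main theorem is proved in Section \ref{proof section}, from four lemmas that occupy Sections \ref{covering section}--\ref{pinching section}. The central quantity is the largest number $R(\lambda)$ of free generators of a Schottky group that all move one point by less than $\lambda$. Such generators admit a ping-pong system on the sphere at infinity. In Section \ref{covering section} we measure the loss in the $\log(2k-1)$ Theorem by the area that certain spherical caps leave uncovered. An inequality of Fejes T\'oth then gives $R(\log(2k-1))\le0.9955k$. This is Lemma \ref{covering}.

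The main work is to show that a configuration which can occur at one point of one Schottky manifold can be imitated at every point of a closed $k$-free manifold. The first obstacle is that ping-pong sets may be long and thin, so that the configuration cannot be cut into small pieces. In Section \ref{localization section} we remove this obstacle by passing to a covering graph of large girth and deleting a small proportion of its edges at random. The outcome, Lemma \ref{localization}, is a finite planar model, called a {\it pattern}, which is almost as efficient as the original group.

In Section \ref{realization section} we fill most of the sphere with tiny copies of a pattern. We then match the copies so that the pairing transformations are close to elements of a prescribed normal subgroup $N$, with quotient $\ZZ^2$, of a cocompact lattice. This is Lemma \ref{realization}. Together with Lemma \ref{localization} it shows that $2e^{-\lambda}R(\lambda)$ converges to the supremum $c$ of the densities of patterns. When $N$ lies in the fiber group of a fibration it is free, and the finite covers that approximate $\HH^3/N$ are $k$-free. They are the examples in Assertion (2). Finally, in Section \ref{pinching section} we deform the hexagonal circle packing to a pattern of density greater than $0.9945$.

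Several ideas come from earlier work. The use of area measure on ping-pong sets is due to \cite{Paradoxical} and \cite{ACCS}. The term $-2$ in Assertion (1) is obtained by the argument of \cite{GS} and \cite{CS}. The approximation of free Kleinian groups inside lattices was introduced by Bowen \cite{Bowen}, and matching by equidistribution is familiar from \cite{KM}; the point here is to lose only a negligible proportion of the generators and to control their displacements. The pinching deformations go back to Bers \cite{Bers} and Maskit \cite{Maskit}, and our choice of a Fibonacci word was suggested by the pictures of the Maskit slice in \cite{MSW}.

\section{Preliminaries}

\begin{definitions}
Elements of a group are {\it independent} if they freely generate a free subgroup. Following \cite{GS}, we call $\IR(S)=\max\{\rank\langle T\rangle:T\subset S\}$ the {\it internal rank} of a finite subset $S$ of a group.
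\end{definitions}

\begin{para}\label{adjoin}
Let $\Gamma$ be $(j+1)$-free, let $B\le\Gamma$ have rank at most $j$, and let $\gamma\in\Gamma$. Any $j+1$ generators of a free group of rank $j+1$ form a basis. Hence either $\langle B,\gamma\rangle$ has rank at most $j$, or it is free of rank $j+1$ and equals $B*\langle\gamma\rangle$.

If a set $T$ generates a free group $F$ of finite rank, then elements of $T$ whose classes form a basis of $H_1(F;{\mathbf Q})$ are independent. Adjoining generators one at a time, we deduce that if a finite set $S\subset\Gamma$ does not contain $j+1$ independent elements, then $\IR(S)$ is the largest cardinality of an independent subset of $S$.
\end{para}

\begin{para}
Set $G={\rm PSL}_2(\CC)={\rm Isom}_+(\HH^3)$. Let $o$ be the point at height $1$ above $0$ in the upper half-space, and let $K$ be its stabilizer. The directions at $o$ identify $\sph$ with the unit sphere, on which $K$ acts by rotations. We write $\|\xi-\eta\|$ for chordal distance, and $\mu$ for the area measure normalized to have mass $1$.

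For $g\in G$ put $d_g=d(o,g\cdot o)$. If $d_g>0$, let $p_g\in\sph$ be the direction of $g\cdot o$. The Jacobian of $g^{-1}$ with respect to $\mu$ is the Poisson kernel
\begin{equation}\label{poisson}
J_g(\xi)=\bigl(e^{-d_g}+2u\sinh d_g\bigr)^{-2},\qquad u=\|\xi-p_g\|^2/4 .
\end{equation}
Here $u$ is the measure of the cap centered at $p_g$ whose boundary contains $\xi$. In particular $\{J_g\ge1\}$ is a cap of measure $1/(1+e^{d_g})$.

Define $a_t\in G$ by $a_t(z)=e^{-t}z$, and let $\chi(g)$ be the absolute value of the lower left entry of $g$. Passing from $g$ to $a_tga_{-t}$ multiplies the lower left entry by $e^t$ and the upper right entry by $e^{-t}$, and fixes the diagonal. The operator norm of $g$ is $e^{d_g/2}$. Hence
\begin{equation}\label{entries}
\chi(a_{-t}ga_t)^2\le e^{d_g-2t}\qquad\text{and}\qquad \exp(d_{a_tga_{-t}})\le\chi(g)^2e^{2t}+O(1),
\end{equation}
the second estimate being uniform for $t\ge0$ and for $g$ in a compact set.
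\end{para}

\begin{para}\label{schottky}
By a {\it Schottky group} we mean a free, convex cocompact subgroup $H$ of $G$. Its orbit map is a quasi-isometric embedding, and its critical exponent is less than $2$ (see \cite{Sullivan}). Thus $\sum_{w\in H}|w|^2e^{-2d_w}<\infty$, where $|w|$ denotes word length. By tameness \cite{AgolTame}, \cite{CG} and the covering theorem \cite{Canary}, a finitely generated subgroup of a torsion-free cocompact lattice in $G$ is either convex cocompact or virtually a closed surface group. So every finitely generated free subgroup of such a lattice is a Schottky group.

For $\lambda>0$, let $R(\lambda)$ be the largest $n$ such that some Schottky group has a basis $\gamma_1,\ldots,\gamma_n$ with $d_{\gamma_i}<\lambda$ for all $i$. It is finite by the $\log(2k-1)$ Theorem. If there are $2n$ disjoint, congruent closed caps of measure greater than $1/(1+e^\lambda)$, we may pair them by isometries $\gamma_i$ so that they are the caps $\{J_{\gamma_i^{\pm1}}\ge1\}$, and this shows that $R(\lambda)\ge n$. Four caps of measure $1/5$ at the vertices of a regular tetrahedron give $R(\log5)\ge2$. A maximal family of disjoint caps gives $R(\lambda)\ge e^\lambda/10$ for large $\lambda$, since the caps with doubled radii cover the sphere.
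\end{para}

\begin{definitions}\label{pingpong}
A {\it labeled graph} is a finite graph, possibly with loops and multiple edges, together with an element $g_\ed\in G$ for each oriented edge $\ed$, such that the reverse edge $\de$ has the label $g_\ed^{-1}$. A {\it ping-pong system} for it is a family of compact sets $A_\ed\subset\sph$ such that
\begin{enumerate}
\item $A_\ed\cap A_{\ed'}=\emptyset$ whenever $\ed\ne\ed'$ have the same initial vertex, and
\item $A_\ed\cup g_\ed A_\de=\sph$ for every $\ed$.
\end{enumerate}
If the graph has one vertex and no $A_\ed$ is the whole sphere, then the labels, one being taken from each pair $\{\ed,\de\}$, are independent. Indeed, the $A_\ed$ are then disjoint and nonempty, so by connectedness some point lies in none of them. A non-trivial reduced word carries this point into the set attached to its first letter.

Now let $\Sigma$ consist of a basis of a Schottky group together with the inverses of its elements. A {\it $\Sigma$-graph} is a graph with labels in $\Sigma$ in which distinct oriented edges with the same initial vertex have distinct labels. For an oriented edge $\ed$ of a $\Sigma$-graph, $W_\ed$ denotes the set of words read along reduced edge paths that begin with $\ed$. These words are reduced.
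\end{definitions}

\begin{proposition}\label{canonical}
Every $\Sigma$-graph has a ping-pong system such that $\sum_{w\in W_\ed}J_w\ge1$ on $A_\ed$ for each $\ed$.
\end{proposition}

\begin{proof}
Put $F_\ed=\sum_{w\in W_\ed}J_w$. Put $F^*_\ed=1+\sum_{\ed'}F_{\ed'}$, where $\ed'$ ranges over the other oriented edges with the same initial vertex as $\ed$. We take $A_\ed=\{F_\ed\ge F^*_\ed\}$.

Let $\Lambda_\ed\subset\sph$ be the accumulation set of $W_\ed\cdot o$. Off $\Lambda_\ed$, the series $F_\ed$ converges locally uniformly by (\ref{poisson}) and \ref{schottky}. A point $\xi\in\Lambda_\ed$ is the endpoint of a quasi-geodesic ray in $W_\ed\cdot o$, along which $J_w(\xi)\to\infty$; so $F_\ed(\xi)=\infty$. Being lower semicontinuous, $F_\ed$ is therefore a continuous map to $(0,\infty]$, and $A_\ed$ is compact.

The boundary of the free group embeds in $\sph$, so the sets $\Lambda_\ed$ at a given vertex are disjoint. At a point of $A_\ed\cap A_{\ed'}$ we would have $F_\ed\ge1+F_{\ed'}\ge2+F_\ed$, so that both values would be infinite. This proves Condition (1).

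Let $W_\ed^*=\{1\}\cup\bigcup_{\ed'}W_{\ed'}$ be the set of words that contribute to $F_\ed^*$. Then $g_\ed W_\de=W^*_\ed$ and $g_\ed W^*_\de=W_\ed$. The chain rule $J_{gw}(\xi)=J_g(\xi)J_w(g^{-1}\xi)$ now gives $g_\ed A_\de=\{F^*_\ed\ge F_\ed\}$, which proves Condition (2).
\end{proof}

In particular, the graph with one vertex provides disjoint compact sets $A_\gamma$, for $\gamma\in\Sigma$, with $A_\gamma\cup\gamma A_{\gamma^{-1}}=\sph$.

\begin{para}\label{squares}
Let $Q=\{z:|\re z|\le1/2,\ |\im z|\le1/2\}$. A {\it $t$-square} is a set $\rho a_tQ$ together with the rotation $\rho\in K$ that defines it. Its measure is $\pi^{-1}e^{-2t}(1+O(e^{-2t}))$. For large $t$ there is a family of
$$q(t)=\pi e^{2t}\bigl(1+O(e^{-t})\bigr)$$
disjoint $t$-squares. To see this, place squares in rows along circles of latitude, each with one axis on a meridian, omitting polar caps of radius $O(e^{-t})$. A square at colatitude $\varphi$ lies in a latitude-longitude rectangle whose area exceeds its own by a factor $1+O(e^{-t}/\sin\varphi)$. So the proportion of that row left uncovered is $O(e^{-t}/\sin\varphi)$, and the total uncovered measure is $O(e^{-t})$.
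\end{para}

\begin{definition}\label{pattern}
A {\it pattern} is a labeled graph with at least one edge, together with a ping-pong system whose sets all lie in the interior of $Q$. Since $g_\ed(\infty)\in Q$, the number $\chi=\max_\ed\chi(g_\ed)$ is positive. The {\it density} of the pattern is $\pi\chi^{-2}$ times the average valence of the graph. We define $c$ to be the supremum of the densities of all patterns.
\end{definition}

The isometric circle of $g$ has radius $1/\chi(g)$. Thus the density is the total area, per vertex, of the isometric discs, each counted with the smallest radius that occurs. These discs are allowed to overlap.

\section{The Covering Lemma}\label{covering section}

For $0\le x\le1$ put $h(x)=(\pi/\sqrt{12})\sec^2(\pi x/6)$. This function is increasing, has integral $1$, and is less than $1.21$. We write $y_+=\max(y,0)$.

\begin{proposition}\label{caps}
Suppose that $n\ge12$, $u\le0.01$ and $nu\ge0.9$. Then the complement of a union of $n$ caps of measure $u$ has measure at least $\int_0^1(h(x)-nu)_+\,dx$.
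\end{proposition}

\begin{proof}
If the centers lie in a closed hemisphere, the complement has measure at least $0.4$, which suffices. Otherwise we use the following theorem of Fejes T\'oth \cite[Chapter V]{FT}. Let $\Delta$ be the spherical triangle with angles $\beta=\pi n/(6n-12)$, $\pi/2$ and $\pi/3$, and let $p$ be its vertex with angle $\beta$. (It is one sixth of an equilateral triangle, and $\mu(\Delta)=1/(12n-24)$.) Then for any $n$ points not in a hemisphere and any non-decreasing function $\varphi$, the integral over the sphere of $\varphi(\text{distance to the nearest point})$ is at least $12n-24$ times the integral over $\Delta$ of $\varphi(\text{distance to }p)$.

In polar coordinates at $p$, the opposite side of $\Delta$ is given by $\tan r(\theta)=\tan r(0)/\cos\theta$ for $0\le\theta\le\beta$. Put $h_n(x)=n\sin^2(r(\beta x)/2)$. The value of $\mu(\Delta)$ gives $\int_0^1h_n=1$. Taking $\varphi$ to be a step function, we find that the uncovered measure is at least $\int_0^1(h_n-nu)_+$.

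We claim that $h_n/h$ is non-decreasing. Put $\beta_0=\pi/6$, so that $\beta_0<\beta\le\pi/5$. We have $r'=\sin r\cos r\tan\theta$ and $\cos r\ge\cos r(\beta)=\cot\beta/\cot\beta_0$. Using $1+\cos r\ge2\sqrt{\cos r}$ and the convexity of the tangent, we get
$$(\log h_n)'(x)=\beta(1+\cos r)\cos r\tan\beta x\ge\frac{\beta^2\cot^{3/2}\beta}{\beta_0^2\cot^{3/2}\beta_0}\cdot2\beta_0\tan\beta_0x .$$
The last factor is $(\log h)'(x)$. The fraction is at least $1$, because the logarithmic derivative $2/\beta-3/\sin2\beta$ of its numerator is positive on $(0,\pi/5]$. This proves the claim.

As $h_n$ and $h$ have the same integral, it follows that $\int_{x_0}^1h_n\ge\int_{x_0}^1h$ for every $x_0$. For an increasing function $f$ we have $\int_0^1f_+=\max_{x_0}\int_{x_0}^1f$. Hence $\int_0^1(h_n-nu)_+\ge\int_0^1(h-nu)_+$.
\end{proof}

\begin{lemma}\label{covering}
For every integer $k\ge2$ we have $R(\log(2k-1))\le0.9955k$.
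\end{lemma}

\begin{proof}
Put $n=R(\log(2k-1))$ and $D=n/k$, and assume that $D>0.9955$. Let $\Sigma$ consist of a basis realizing $n$ and its inverses, and let $(A_\gamma)_{\gamma\in\Sigma}$ be given by Proposition \ref{canonical}. Put $u_\gamma=1/(1+e^{d_\gamma})$ and $u_0=1/(2k)$. Then $u_\gamma>u_0$, and $\sum_\Sigma u_\gamma=D+X$, where $X=\sum_\Sigma(u_\gamma-u_0)>0$.

The measure $\mu_\gamma=\min(\mu,\gamma_*\mu)$ has density $\min(1,J_\gamma)$ and satisfies $\gamma_*\mu_{\gamma^{-1}}=\mu_\gamma$. It gives mass $u_\gamma$ to the cap $\{J_\gamma\ge1\}$, and also to the complement, which is the image under $\gamma$ of $\{J_{\gamma^{-1}}>1\}$. Since $A_\gamma\cup\gamma A_{\gamma^{-1}}=\sph$, we have $\mu_\gamma(A_\gamma)+\mu_{\gamma^{-1}}(A_{\gamma^{-1}})\ge2u_\gamma$. We sum over the basis and use the disjointness of the $A_\gamma$ to obtain
\begin{equation}\label{loss}
D+X\le\int\max_{\gamma\in\Sigma}\min(1,J_\gamma)\,d\mu=1-\int_1^\infty\mu(Y_b)\,2b^{-3}\,db,
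\end{equation}
where $Y_b$ is the complement of the union of the caps $\{J_\gamma\ge b^{-2}\}$. In particular $n\le k-1$, which forces $k\ge223$. Moreover $X<0.0045$, so that $u_\gamma<0.01$ for every $\gamma$.

Let $1\le b\le\sqrt2$. By (\ref{poisson}) the cap $\{J_\gamma\ge b^{-2}\}$ has measure $U(u_\gamma,b)$, where
$$U(u,b)=u+(b-1)\frac{u(1-u)}{1-2u}.$$
For $u\le0.01$ we have $0<\partial U/\partial u<2$. Shrinking all $2n$ caps to measure $U(u_0,b)$ therefore uncovers a set of measure at most $2X$. Now $2nU(u_0,b)=Db'$, where $b'=1+\kappa(b-1)$ and $1<\kappa=(2k-1)/(2k-2)\le445/444$. Proposition \ref{caps} gives
$$\mu(Y_b)\ge\int_0^1(h(x)-Db')_+\,dx-2X .$$
We insert this in (\ref{loss}). The terms in $X$ cancel, since $\int_1^{\sqrt2}2b^{-3}db=1/2$. Using $b'\ge b$ and $h<D\sqrt2$, we get
$$1-D\ge\frac1\kappa\int_0^1\!\!\int_1^\infty(h(x)-Db')_+\,2b'^{-3}\,db'\,dx=\frac{\Psi(D)}\kappa,\qquad\text{where }\Psi(D)=\int_0^1\frac{(h-D)_+^2}{h}\,dx .$$
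Since $|\Psi'|<1$ on $[0.9955,1]$, this implies $\Psi(0.9955)\le0.0045\cdot445/444<0.00452$.

On the other hand, with $\delta=\pi/\sqrt{12}$ and $\cos^2\alpha=\delta/D$, direct integration gives
$$\frac\pi6\Psi(D)=\delta\Bigl(\frac1{\sqrt3}-\tan\alpha\Bigr)-2D\Bigl(\frac\pi6-\alpha\Bigr)+\frac{D^2}{2\delta}\Bigl(\frac\pi6-\alpha+\frac{\sqrt3}4-\sin\alpha\cos\alpha\Bigr).$$
For $D=0.9955$ we have $\alpha\approx0.3029425$, and to six decimal places the three terms are $0.240135$, $-0.439327$ and $0.201572$. Hence $\Psi(0.9955)>0.00454$, a contradiction.
\end{proof}

\section{The Localization Lemma}\label{localization section}

All implied constants in this section are absolute.

\begin{lemma}\label{localization}
For every sufficiently large $\lambda$ there is a pattern of density at least
$$2e^{-\lambda}R(\lambda)\bigl(1-O(e^{-\lambda/9})\bigr).$$
\end{lemma}

\begin{proof}
Put $n=R(\lambda)$ and $\epsilon=n^{-1/9}$. By \ref{schottky} we have $e^\lambda\le10\epsilon^{-9}$, so $\epsilon=O(e^{-\lambda/9})$. Choose a basis realizing $n$, and sets $A_\gamma$ as in Proposition \ref{canonical}. Fewer than $\epsilon^{-8}=\epsilon n$ of these disjoint sets have measure greater than $a:=\epsilon^8$. Discard each basis element $\gamma$ for which $A_\gamma$ or $A_{\gamma^{-1}}$ is one of them. Let $\Sigma$ consist of the remaining basis elements and their inverses. From now on, words are reduced words in $\Sigma$.

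We claim that for every $l\ge1$,
\begin{equation}\label{level}
\sum_{|w|=l}e^{-2d_w}\le4\epsilon^8 .
\end{equation}
For a word $w$ with last letter $\gamma$, put $B_w=w(\sph-A_{\gamma^{-1}})$. Then $B_\gamma\subset A_\gamma$, and $B_{w\gamma'}\subset wA_{\gamma'}\subset B_w$ whenever $w\gamma'$ is reduced. Hence the sets $B_w$ with $|w|=l$ are disjoint and have measure at most $a$. By (\ref{poisson}),
$$\mu(B_w)\ge\int_a^1(e^{-d_w}+2u\sinh d_w)^{-2}\,du=\frac{1-a}{1-a+ae^{2d_w}} .$$
Thus $a\mu(B_w)e^{2d_w}\ge(1-a)(1-\mu(B_w))\ge1/4$, and (\ref{level}) follows. In particular $d_w\ge1$ for all $w\ne1$.

For an oriented edge $\ed$ of a $\Sigma$-graph, put $Z_\ed=\sum_{w\in W_\ed}|w|^2e^{-2d_w}$. We next construct a $\Sigma$-graph $Y$, with vertex set $V$, such that
\begin{equation}\label{sparse}
Y\text{ has at least }(1-11\epsilon)n|V|\text{ edges, and }Z_\ed\le\epsilon^{13}\text{ for every }\ed .
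\end{equation}
Free groups are residually finite, so for any $L$ the one-vertex graph labeled by all of $\Sigma$ has a finite cover of girth greater than $L$. This cover has at least $(1-\epsilon)n|V|$ edges. Delete each edge independently with probability $\epsilon$. A reduced path of length $l$ uses at least $\min(l,L)$ distinct edges. So the expected value of the sum of the $Z_\ed$, over the surviving oriented edges that start at a given vertex, is at most
$$\sum_w|w|^2e^{-2d_w}(1-\epsilon)^{\min(|w|,L)}.$$
By \ref{schottky}, dominated convergence applies as $L\to\infty$. By (\ref{level}) the limit is at most $4\epsilon^8\sum_ll^2(1-\epsilon)^l\le8\epsilon^5$. Fix $L$ so that the sum is at most $9\epsilon^5$. The expected number of oriented edges with $Z_\ed>\epsilon^{13}$ is then at most $9\epsilon^{-8}|V|=9\epsilon n|V|$. Delete these edges as well; this does not increase any other $Z_\ed$. Some outcome satisfies (\ref{sparse}).

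Let $(A_\ed)$ be the ping-pong system for $Y$ given by Proposition \ref{canonical}. We claim that
\begin{equation}\label{small}
\|\xi-p_{g_\ed}\|=O(\epsilon^2)\quad\text{for all }\xi\in A_\ed .
\end{equation}
If $w\ne1$ and $w\gamma$ is reduced, the hyperbolic law of cosines gives
$$\sinh d_w\,\sinh d_{w\gamma}\,\|p_w-p_{w\gamma}\|^2\le2\cosh d_\gamma\le2e^\lambda .$$
Hence $\|p_w-p_{w\gamma}\|=O\bigl(e^{\lambda/2}(e^{-d_w}+e^{-d_{w\gamma}})\bigr)$. Let $w\in W_\ed$ have the initial segments $w_1=g_\ed,w_2,\ldots,w_l=w$. They all belong to $W_\ed$, so the Cauchy--Schwarz inequality gives $\sum_je^{-d_{w_j}}\le(\pi^2Z_\ed/6)^{1/2}$. Therefore
$$\|p_w-p_{g_\ed}\|=O\bigl((e^\lambda Z_\ed)^{1/2}\bigr)=O(\epsilon^2).$$
If $\|\xi-p_w\|\ge\epsilon^2$ for every $w\in W_\ed$, then (\ref{poisson}) gives $\sum_{w\in W_\ed}J_w(\xi)=O(\epsilon^{-8}Z_\ed)=O(\epsilon^5)$, so that $\xi\notin A_\ed$. This proves (\ref{small}).

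Put $t=-\log\epsilon$, and take $q(t)$ disjoint $t$-squares $\rho_ia_tQ$ as in \ref{squares}. The points within distance $O(\epsilon^2)$ of the complement of their union form a set of measure $O(\epsilon)$. By averaging over rotations of the whole family, we may arrange that for all but a proportion $O(\epsilon)$ of the edges of $Y$, each of $A_\ed$ and $A_\de$ lies in the interior of one of the squares. Delete the other edges.

We now define a pattern with vertex set $V\times\{1,\ldots,q(t)\}$. Suppose that $\ed$ runs from $v$ to $v'$, that $A_\ed\subset\rho_ia_tQ$, and that $A_\de\subset\rho_ja_tQ$. We attach $\ed$ from $(v,i)$ to $(v',j)$, and give it the label $(\rho_ia_t)^{-1}g_\ed\rho_ja_t$ and the set $(\rho_ia_t)^{-1}A_\ed$. The two conditions of \ref{pingpong} are preserved. The average valence is at least $2n(1-O(\epsilon))/(\pi e^{2t})$, and $\chi^2\le e^{\lambda-2t}$ by (\ref{entries}). So the density is at least $2ne^{-\lambda}(1-O(\epsilon))$.
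\end{proof}

\section{The Realization Lemma}\label{realization section}

\begin{para}\label{ergodic}
In this section $\Gamma_0$ is a torsion-free cocompact lattice in $G$, and $N$ is a normal subgroup with $\Gamma_0/N\cong\ZZ^2$. Give $X=N\backslash G$ its Haar measure and the metric induced by a left-invariant Riemannian metric on $G$. The deck group $\ZZ^2$ acts on $X$ cocompactly by isometries, and commutes with the measure-preserving right action of $G$. We use the theorem of Oh and Pan \cite[Section 6]{OP}, which extends work of Babillot and Ledrappier \cite{BL}, that the horospherical group of translations $z\mapsto z+b$ acts ergodically on $X$.
\end{para}

\begin{proposition}\label{invariance}
Let $\nu$ be a probability measure on $X$ with a continuous, compactly supported density $f$, and let $\nu_t$ be its image under $x\mapsto xa_t$. Let $\mathcal C$ be a $\ZZ^2$-invariant partition of $X$ into bounded Borel sets, with finitely many orbits. Then for every $g\in G$,
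$$\sum_{C\in\mathcal C}|\nu_t(Cg^{-1})-\nu_t(C)|\to0\quad\text{as }t\to\infty .$$
\end{proposition}

\begin{proof}
For $\varphi\in L^1(X)$ put
$$\|\varphi\|_t=\sum_{\omega\in\ZZ^2}\Bigl|\int_Xf(\omega xa_{-t})\varphi(x)\,dx\Bigr| .$$
The function $\sum_\omega f(\omega x)$ is bounded, so these seminorms are bounded by a fixed multiple of the $L^1$ norm. If $\varphi(x)=\psi(x)-\psi(xu^{-1})$, where $\psi\in L^1(X)$ and $u$ is a translation, a change of variable gives
$$\|\varphi\|_t\le\|\psi\|_{L^1}\,\sup_{y\in X}\sum_\omega\bigl|f(\omega y)-f(\omega y\,a_tua_{-t})\bigr| .$$
This tends to $0$, because $a_tua_{-t}\to1$. By \ref{ergodic}, a bounded function that annihilates all such $\varphi$ is constant. By the Hahn--Banach theorem, their span is therefore dense among the $L^1$ functions of integral zero. So $\|\varphi\|_t\to0$ whenever $\int\varphi=0$. Apply this to $\varphi={\mathbf 1}_{Cg^{-1}}-{\mathbf 1}_C$, for one set $C$ from each orbit.
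\end{proof}

The next estimate is needed only to cover the second formulation of the theorem of \cite{GS}; see Remark \ref{cyclic}.

\begin{proposition}\label{powers}
The number of proper powers $\gamma\in\Gamma_0$ with $d_\gamma<\lambda$ is $O(\lambda^2e^\lambda)$.
\end{proposition}

\begin{proof}
Let $\gamma=\alpha^p\ne1$, with $p\ge2$, have translation length $\ell$ and an axis at distance $r$ from $o$. Translation lengths in $\Gamma_0$ are bounded below, so $p=O(\lambda)$. For the same reason, the inequality $\sinh(d_\gamma/2)\ge\cosh r\sinh(\ell/2)$ gives $2r+\ell\le\lambda+O(1)$. Choose $\beta\in\Gamma_0$ that carries $o$ to within bounded distance of the nearest point of the axis. Then $d_\beta\le r+O(1)$ and $d_{\beta^{-1}\alpha\beta}\le\ell/2+O(1)\le\lambda/2-r+O(1)$. For each of the $O(\lambda)$ values of $\lfloor r\rfloor$, there are $O(e^{2r})$ choices of $\beta$ and $O(e^{\lambda-2r})$ choices of $\beta^{-1}\alpha\beta$.
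\end{proof}

\begin{lemma}\label{realization}
Suppose that there is a pattern of density $D$, and let $D'<D$. Then for every sufficiently large $\lambda$ the following holds. For every $x\in\HH^3$, the group $N$ contains at least $D'e^\lambda/2$ independent elements, each of which moves $x$ by less than $\lambda$ and is not a proper power in $\Gamma_0$.
\end{lemma}

\begin{proof}
The conclusion at $x$ depends only on the $\Gamma_0$-orbit of $x$, since $N$ is normal. For any $\delta>0$, a finite union of orbits is $\delta$-dense, and moving $x$ by $\delta$ changes displacements by at most $2\delta$. As $D'<D$ is arbitrary, it suffices to treat a single point. After conjugation we may take $x=o$.

Let the pattern have vertex set $V$, labels $g_\ed$, sets $A_\ed$ and constant $\chi$. Enlarge the $A_\ed$ slightly, so that the interiors of $A_\ed$ and $g_\ed A_\de$ cover $\sph$. Fix $\delta>0$ with $D/(1+2\delta)>D'$. Each $g_\ed$ has a compact neighborhood $\mathcal O_\ed$ in $G$ such that
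\begin{equation}\label{stable}
A_\ed\cup gA_\de=\sph\quad\text{and}\quad\chi(g)^2\le(1+\delta)\chi^2\qquad\text{for all }g\in\mathcal O_\ed .
\end{equation}
Choose $\eta>0$ so that $b_1g_\ed b_2b_3^{-1}\in\mathcal O_\ed$ for all $\ed$ whenever $b_1,b_2,b_3$ are within $\eta$ of the identity. Fix a partition $\mathcal C$ as in Proposition \ref{invariance} into {\it cells} of diameter less than $\eta$.

Let $B$ be the group of maps $z\mapsto sz/(yz+1)$ with $s>0$ and $y\in\CC$, so that $G=KB$ is an Iwasawa decomposition. Passing from $b$ to $a_{-t}ba_t$ replaces $y$ by $e^{-t}y$. We may therefore fix a probability distribution on $B$, with smooth and compactly supported density, such that $a_{-t}ba_t$ is within $\eta$ of the identity for all $b$ in its support and all $t\ge0$. Let $\nu$ be the distribution of $N\rho b$, where $b$ has this distribution and $\rho\in K$ is uniform and independent of $b$. Proposition \ref{invariance} applies to $\nu$.

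Define $t$ by $e^\lambda=(1+2\delta)\chi^2e^{2t}$. All asymptotic statements below refer to $t\to\infty$, with the preceding choices fixed. Put $m=\lfloor q(t)/|V|\rfloor$. Fix a family of $m|V|$ disjoint $t$-squares, colored by $V$ so that each color is used $m$ times. Divide the sphere by meridians into $L=\lceil t^3\rceil$ congruent open lunes. For each lune independently, rotate the colored family by a uniform element of $K$, and {\it retain} the squares that lie in that lune. The retained squares $\rho_ia_tQ$ are disjoint. To each of them attach an independent random element $b_i\in B$, and put $x_i=N\rho_ib_ia_t\in X$.

For $v\in V$, $g\in G$ and $C\in\mathcal C$, let $n_C(v,g)$ be the number of retained squares of color $v$ with $x_ig\in C$. We claim that for fixed $v$ and $g$,
\begin{equation}\label{counts}
\EE\sum_C|n_C(v,g)-m\nu_t(C)|=o(m).
\end{equation}
Write $n_C=n_C(v,g)$. Its expectation is $m$ times the probability that $N\rho ba_tg\in C$ and that $\rho a_tQ$ lies in a single lune. The second condition fails with probability $O(Le^{-t})$. So Proposition \ref{invariance} gives $\sum_C|\EE n_C-m\nu_t(C)|=o(m)$. Next, $n_C$ is a sum of independent non-negative contributions from the lunes, and by comparison of areas each contribution is $O(m/L)$. Its variance is therefore $O(m/L)\,\EE n_C$. The points $x_ig$ lie in a fixed ball of radius $O(t)$, which meets $O(t^2)$ cells. By the Cauchy--Schwarz inequality,
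$$\sum_C\EE|n_C-\EE n_C|=O\bigl((t^2m^2/L)^{1/2}\bigr)=o(m).$$
This proves (\ref{counts}). Fix an outcome for which the sum in (\ref{counts}) is $o(m)$ for all $v\in V$ and for all $g$ among the identity and the labels $g_\ed$.

Choose an orientation of each edge of the pattern, and consider an edge $\ed$ from $v$ to $v'$. Call a pair $(i,j)$ of retained squares {\it admissible} for $\ed$ if the squares have colors $v$ and $v'$, and the points $x_ig_\ed$ and $x_j$ lie in the same cell. For such a pair there are $\gamma_{ij}\in N$ and $b'$ within $\eta$ of the identity such that $\gamma_{ij}\rho_jb_ja_t=\rho_ib_ia_tg_\ed b'$. Thus
$$\gamma_{ij}=(\rho_ia_t)\,g\,(\rho_ja_t)^{-1},\qquad\text{where } g=(a_{-t}b_ia_t)\,g_\ed\,b'\,(a_{-t}b_ja_t)^{-1}\in\mathcal O_\ed .$$
By (\ref{stable}) and (\ref{entries}), for large $t$ we have
\begin{equation}\label{paired}
d_{\gamma_{ij}}<\lambda\qquad\text{and}\qquad\rho_ia_tA_\ed\ \cup\ \gamma_{ij}(\rho_ja_tA_\de)=\sph .
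\end{equation}
In particular $\gamma_{ij}$ maps the complement of the square $j$ into the square $i$, and its inverse maps the complement of the square $i$ into the square $j$. So distinct admissible pairs give distinct elements.

In each cell $C$, the admissible pairs form a complete bipartite graph whose sides have sizes $n_C(v,g_\ed)$ and $n_C(v',1)$. Ignore the cells in which both sizes are less than $m/t^3$; they account for $O(m/t)$ squares. In each remaining cell choose a maximum matching uniformly at random. By our choice of outcome, this selects $m-o(m)$ pairs. Any given pair is selected with probability at most $t^3/m$. By Proposition \ref{powers}, the expected number of selected pairs for which $\gamma_{ij}$ is a proper power is $O(t^5)=o(m)$. Hence there is a matching with $m-o(m)$ admissible pairs, none of which gives a proper power.

Do this for every edge. The sets $\rho_ia_tA_\ed$ and $\rho_ja_tA_\de$ that occur in (\ref{paired}) are pairwise disjoint: distinct squares are disjoint, and within a square of color $v$ each oriented edge starting at $v$ is used at most once. These sets therefore form a ping-pong system for the one-vertex graph labeled by all the selected elements, and by \ref{pingpong} the elements are independent. The pattern has $D\chi^2|V|/(2\pi)$ edges, so the number of elements is
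$$(1-o(1))\frac{D\chi^2e^{2t}}2=(1-o(1))\frac{De^\lambda}{2(1+2\delta)} .$$
This exceeds $D'e^\lambda/2$ when $\lambda$ is large.
\end{proof}

\section{The Pinching Lemma}\label{pinching section}

Round discs give patterns of density approaching $\pi/\sqrt{12}=0.9068\ldots$. To do better, we deform a Kleinian group with hexagonal symmetry until one of its elements is nearly parabolic. The limiting parameter is a root of a polynomial. The following proposition bounds all the roots, so that we need not identify which one occurs.

Put $\zeta=e^{i\pi/6}$. For $j\in\ZZ$, put $b_j=\zeta$ if $j\equiv0,\pm3,\pm5\pmod{13}$, and $b_j=1$ otherwise.

\begin{proposition}\label{eigenvalue}
Suppose that $E\in\CC$ and that $(\psi_j)_{j\in\ZZ}$ is a non-zero sequence such that, with a fixed sign,
$$b_{j+1}\psi_{j+1}+b_j\psi_{j-1}=E\psi_j\qquad\text{and}\qquad\psi_{j+13}=\pm\psi_j$$
for all $j$. Then $|E|<1.90984$.
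\end{proposition}

\begin{proof}
We compare $\psi$ with an approximate solution, as in the usual ground state transformation. Put $E_0=1.87223+0.37685i$, so that $1.9097<|E_0|<1.90979$ and $11.3^\circ<\arg E_0<11.4^\circ$. Set $\phi_{-1}=\phi_0=1$, and define $\phi_1,\ldots,\phi_6$ by $b_{j+1}\phi_{j+1}+b_j\phi_{j-1}=E_0\phi_j$. The rounded values are as follows.
$$\begin{array}{c|c|c|r}
j&b_j&\phi_j&\arg\phi_j\\ \hline
1&1&1.006205-0.123150i&-6.98^\circ\\
2&1&0.930256+0.148623i&9.08^\circ\\
3&\zeta&0.964398+0.311509i&17.90^\circ\\
4&1&0.956870+0.352810i&20.24^\circ\\
5&\zeta&0.955945+0.267494i&15.63^\circ\\
6&1&1.036676+0.077081i&4.25^\circ
\end{array}$$
They satisfy $|2\phi_5-E_0\phi_6|<4.5\cdot10^{-5}$. Extend the sequence by $\phi_{-1-j}=\phi_j$ and $\phi_{j+13}=\phi_j$, so that $\phi_7=\phi_5$. Since $b_{-j}=b_j$, we have
$$b_{j+1}\phi_{j+1}+b_j\phi_{j-1}=(E_0+\eta_j)\phi_j$$
for all $j$, where $\eta_j=0$ unless $j\equiv6\pmod{13}$, and $|\eta_j|<4.4\cdot10^{-5}$. The table also shows that
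$$-14^\circ\le\arg\phi_j^2\le41^\circ\qquad\text{and}\qquad-7^\circ\le\arg(b_j\phi_{j-1}\phi_j)\le66^\circ .$$

Write $\psi_j=\phi_jf_j$. Then
$$b_{j+1}\phi_{j+1}(f_{j+1}-f_j)+b_j\phi_{j-1}(f_{j-1}-f_j)=(E-E_0-\eta_j)\phi_jf_j .$$
Multiplying by $\phi_j\bar f_j$ and summing over a period, we obtain
$$(E-E_0)\sum\phi_j^2|f_j|^2=-\sum b_j\phi_{j-1}\phi_j|f_j-f_{j-1}|^2+\sum\eta_j\phi_j^2|f_j|^2 .$$
The sum on the left has argument in $[-14^\circ,41^\circ]$ and absolute value at least $\cos28^\circ\sum|\psi_j|^2$. It follows that $E=E_0(1-z)+\eta$, where $|\eta|<5\cdot10^{-5}$ and $z$ lies in the closed sector $|\arg z|\le70^\circ$. In particular $|\im z|\le2.75\re z$.

Replacing $\psi_j$ by $(-1)^j\psi_j$ changes the sign of $E$, so we may assume from the start that $\re(E/E_0)\ge0$. Then $\re z\le1.001$. Furthermore, the identity $E\sum|\psi_j|^2=\sum2b_j\re(\psi_j\bar\psi_{j-1})$ gives $|\im(E/E_0)|\le2\sin19^\circ/|E_0|$, whence $|\im z|\le0.35$. Therefore
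$$|z|^2\le(1.001+0.35\cdot2.75)\re z\le2\re z .$$
This says that $|1-z|\le1$, and so $|E|\le|E_0|+|\eta|<1.90984$.
\end{proof}

\begin{lemma}\label{pinching}
We have $c>0.9945$.
\end{lemma}

\begin{proof}
Let $H$ be generated by $r(z)=\zeta^2z$, $\sigma(z)=2-z$ and $\iota(z)=1/(4z)$. The subgroup $\langle r,\sigma\rangle$ contains the translations by the hexagonal lattice $\Lambda=2\ZZ[\zeta^2]$, which has covolume $2\sqrt3$. Consider the region
$$F=\{z:|\arg z|\le\pi/6,\ |z|\ge1/2,\ \re z\le1\}.$$
The generators pair its sides, identifying each boundary point with its complex conjugate. By Poincar\'e's theorem, applied to the polyhedron bounded by the planes through these sides, $H$ is discrete and $F$ is a fundamental region for its ordinary set $\Omega$. The orbifold $\Omega/H$ is a sphere with one cone point of order $3$ and three of order $2$. The latter are the images of $1$, $1/2$ and $\zeta/2$, which are fixed by $\sigma$, $\iota$ and $r\iota$.

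Suppose that $f$ is a quasiconformal homeomorphism that fixes $0$, $1$ and $\infty$ and conjugates $H$ into $G$. An elliptic element is determined by its fixed points and its rotation angle, so $f$ commutes with $r$ and $\sigma$, and hence with the translations by $\Lambda$. The element $f\iota f^{-1}$ interchanges $0$ and $\infty$, so it has the form $z\mapsto\tau/z$. We claim that
\begin{equation}\label{hexagonal}
c\ge\pi|\tau|/(2\sqrt3).
\end{equation}
The compact set $A=f(\{|z|\le1/2\})\subset\CC$ has disjoint $\Lambda$-translates, and $A\cup f\iota f^{-1}(A)=\sph$. The interior of a large square $sQ$ contains $(1+o(1))s^2/(2\sqrt3)$ of these translates. Pair them arbitrarily, omitting one if necessary. To a pair $A+\omega$, $A+\omega'$ assign the label $z\mapsto\omega+\tau/(z-\omega')$. After rescaling by $1/s$, this is a pattern with one vertex and with $\chi^2=s^2/|\tau|$. Letting $s\to\infty$ proves (\ref{hexagonal}).

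We now choose a curve to pinch. Join an interior point of $F$ to $1$, $1/2$ and $\zeta/2$ by arcs with disjoint interiors in the interior of $F$. A regular neighborhood of their image in $\Omega/H$ is a disc with three cone points of order $2$. Its double branched cover is a one-holed torus, whose fundamental group has a basis $\alpha,\beta$ mapping to $\sigma\iota,\sigma r\iota\in H$. The word
$$W=\beta\alpha\alpha\beta\alpha\beta\alpha\alpha\beta\alpha\beta\alpha\alpha$$
is primitive, since it is a cyclic permutation of the image of $\alpha$ under the fifth power of the automorphism $\alpha\mapsto\alpha\beta$, $\beta\mapsto\alpha$. Model the torus on $\RR^2/\ZZ^2$, with a small hole at the origin and with covering involution $-1$. Then the conjugacy class of $W$ is represented by a straight simple closed curve that is disjoint from its image under the involution. This curve projects to a simple closed curve in $\Omega/H$ that misses the cone points. Let $\mathcal A$ be an annular neighborhood of the latter curve. The image of $W$ in $H$ is loxodromic, because $\sigma\iota$ and $\sigma r\iota$ both map the disc $\{|z|\ge1\}\cup\{\infty\}$ into its interior.

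By stretching $\mathcal A$ and applying the measurable Riemann mapping theorem, we obtain maps $f$ as above for which the deformed annulus has arbitrarily large modulus $\mathfrak m$. This annulus embeds in the quotient torus $\CC/(2\pi i\ZZ+\ell\ZZ)$ of the loxodromic element $fWf^{-1}$, with core in the class of $\ell$, where $\ell$ is a suitable logarithm of the multiplier. The length-area inequality gives $\mathfrak m\le2\pi|\re\ell|/|\ell|^2\le2\pi/|\ell|$. Hence the squared trace $4\cosh^2(\ell/2)$ of $fWf^{-1}$ tends to $4$ as $\mathfrak m\to\infty$.

Write $\tau=4/E^2$, and number the letters of $W$ from $0$ to $12$. In the coordinate $y=Ez/2$, the letter with index $j$ acts in the deformed group by $y\mapsto E-b_j^2/y$. It is represented by the unimodular matrix
$$M_j=\frac1{b_j}\begin{pmatrix}E&-b_j^2\\1&0\end{pmatrix}.$$
Since $b_{-j}=b_j$, the word $W$ is conjugate to its reverse. So the trace of $fWf^{-1}$ is, up to sign, the trace of $M_{12}\cdots M_0$, which is a polynomial of degree $13$ in $E$. As $\mathfrak m\to\infty$, the parameter $E$ therefore stays bounded, and it accumulates at a value for which $M_{12}\cdots M_0$ has the eigenvalue $1$ or $-1$. The recursion in Proposition \ref{eigenvalue} says that $M_j$ carries the vector $(b_j\psi_j,\psi_{j-1})$ to $(b_{j+1}\psi_{j+1},\psi_j)$. Hence that proposition applies to the limiting value. For some $f$ we thus have $|E|<1.90984$, and (\ref{hexagonal}) gives
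$$c\ge\frac{2\pi}{\sqrt3\,(1.90984)^2}>0.9945 .$$
\end{proof}

\section{Proof of the Main Theorem}\label{proof section}

We need two more preliminary results. The first is what the argument of Guzman and Shalen gives for an arbitrary length. We include a proof, because the statement in \cite{GS} concerns only the length $\log(2k-1)$. The proof is a shortened form of theirs, and combines the ideas of \cite[Lemma 4.2]{GS} and \cite[Proposition 4.5 and Lemma 5.13]{CS}.

\begin{lemma}\label{minus two}
Let $r\ge2$, and let $M$ be an $(r+1)$-free, closed, orientable, hyperbolic $3$-manifold. If $\IR(S_\lambda(P))\le r$ for every $P\in M$, then $\IR(S_\lambda(P))\le r-2$ for some $P\in M$.
\end{lemma}

\begin{proof}
Write $M=\HH^3/\Gamma$, and put $S(x)=\{\gamma\in\Gamma:d(x,\gamma\cdot x)<\lambda\}$. Assume that $\IR(S(x))\in\{r-1,r\}$ for all $x\in\HH^3$. Choose a positive $\Gamma$-invariant function $\epsilon$ such that $S(x)\subset S(y)$ whenever $d(x,y)<2\epsilon(x)$. Let $B_x$ be the open ball of radius $\epsilon(x)$ about $x$. If $B_x$ meets $B_y$, then one of $S(x)$ and $S(y)$ contains the other. For $j=r-1,r$, let $U_j$ be the union of the balls $B_x$ with $\IR(S(x))=j$.

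We claim that the stabilizer of each component of $U_j$ is locally free. Let $g_1,\ldots,g_n$ lie in such a stabilizer. There are points $x_0,\ldots,x_l$ with $\IR(S(x_i))=j$, among which all the points $g_s\cdot x_0$ occur, such that consecutive balls $B_{x_i}$ meet. Start with $\langle S(x_0)\rangle$, which has rank at most $j$, and adjoin the elements of $S(x_1),\ldots,S(x_l)$ one at a time. Suppose that the rank first exceeds $j$ on adjoining $\gamma\in S(x_{i+1})$. Then $\gamma\notin S(x_i)$, so $S(x_i)\subset S(x_{i+1})$. By \ref{adjoin}, the set $S(x_i)$ contains $j$ independent elements, and together with $\gamma$ they form $j+1$ independent elements of $S(x_{i+1})$. This is impossible, so the group $\Theta$ generated by all the $S(x_i)$ has rank at most $j$.

Since $j\ge1$, there is a non-trivial $\theta\in S(x_0)$, and $g_s\theta g_s^{-1}\in S(g_s\cdot x_0)\subset\Theta$ for each $s$. Now adjoin $g_1,\ldots,g_n$ to $\Theta$ one at a time. In a free product $B*\langle g\rangle$ with $g\ne1$, no non-trivial element of $B$ is conjugated into $B$ by $g$. By \ref{adjoin} the rank therefore remains at most $j$. Thus $g_1,\ldots,g_n$ lie in a free group, and the claim follows.

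Form the bipartite graph that has a vertex for each component of $U_{r-1}$ and of $U_r$, and an edge for each component of $U_{r-1}\cap U_r$. The Mayer--Vietoris sequence of $\HH^3=U_{r-1}\cup U_r$ shows that it is a tree. The group $\Gamma$ acts on it without inversions, and all stabilizers are locally free. Locally free groups have no homology in degrees $2$ and $3$, so the Mayer--Vietoris sequence of the action gives $H_3(\Gamma;\ZZ)=0$. But $M$ is closed, orientable and aspherical, a contradiction.
\end{proof}

\begin{lemma}\label{covers}
Let $M_0$ be a closed, orientable, hyperbolic $3$-manifold. There are a finite-index subgroup $\Gamma_0\le\pi_1(M_0)$ and a normal subgroup $N$ of $\Gamma_0$, with $\Gamma_0/N\cong\ZZ^2$, such that for every $k$ some $k$-free finite-index subgroup of $\Gamma_0$ contains $N$.
\end{lemma}

\begin{proof}
By Agol's theorem \cite{AgolHaken}, $M_0$ has a finite cover that fibers over the circle and has first Betti number at least $2$. Let $\Gamma_0$ be its fundamental group. Choose a surjection $\varphi:\Gamma_0\to\ZZ^2$ whose first coordinate has the fiber group as kernel. Then $N=\ker\varphi$ has infinite index in a surface group, so it is free.

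By a theorem of Biringer \cite[Theorem 1.1]{Biringer} (compare \cite{KW}), for each $k$ there is a finite set $\mathcal S$ of subgroups of $\Gamma_0$ with the following property. Every subgroup of rank at most $k$ is either a free product of a free group and conjugates of members of $\mathcal S$, or the group of a closed cover that fibers over a $1$-orbifold with fiber group in $\mathcal S$. In particular, every non-free subgroup of rank at most $k$ contains a conjugate of a non-free member of $\mathcal S$. Since $N$ is free, each non-free member of $\mathcal S$ has non-trivial image under $\varphi$. Choose $j$ so large that none of these finitely many images lies in $j\ZZ^2$. Then $\varphi^{-1}(j\ZZ^2)$ is $k$-free.
\end{proof}

We can now state the main theorem for arbitrary lengths, in terms of internal rank and the function $R$.

\begin{theorem}\label{restated}
The constant $c$ of Definition \ref{pattern} satisfies $0.9945<c\le0.9955$, and the following assertions hold.
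\begin{enumerate}
\item As $\lambda\to\infty$ we have $R(\lambda)\sim ce^\lambda/2$ and $R(\lambda)\le ce^\lambda/2+O(e^{8\lambda/9})$.
\item Let $\lambda\ge\log5$ and $k>R(\lambda)$, and let $M$ be a $k$-free, closed, orientable, hyperbolic $3$-manifold. Then $\IR(S_\lambda(P))\le R(\lambda)$ for every $P\in M$, and $\IR(S_\lambda(P))\le R(\lambda)-2$ for some $P\in M$.
\item Let $M_0$ be a closed, orientable, hyperbolic $3$-manifold, and let $c'<c$. There is a number $\lambda_0$ such that for every $k$, some $k$-free finite cover $M$ of $M_0$ has the following property. For all $P\in M$ and $\lambda\ge\lambda_0$, the set $S_\lambda(P)$ contains at least $c'e^\lambda/2$ independent elements, none of which is a proper power.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Gamma_0$ and $N$ from Lemma \ref{covers}, and apply Lemma \ref{realization} to a pattern of density greater than $c'$. The elements obtained belong to every subgroup of $\Gamma_0$ that contains $N$. This proves (3).

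By \ref{schottky} these elements generate Schottky groups, so $\liminf2e^{-\lambda}R(\lambda)\ge c$. Lemma \ref{covering} then gives $c\le0.9955$, and Lemma \ref{pinching} gives $c>0.9945$. By Lemma \ref{localization} and the definition of $c$, we have $2e^{-\lambda}R(\lambda)\le c+O(e^{-\lambda/9})$. This proves (1).

In the situation of (2), we have $R(\lambda)\ge2$, and by \ref{schottky} no set $S_\lambda(P)$ contains $R(\lambda)+1$ independent elements. The first inequality in (2) now follows from \ref{adjoin}, and the second from Lemma \ref{minus two}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Put $\lambda=\log(2k-1)$. By Lemma \ref{covering} we have $R(\lambda)\le0.9955k<k$. By Theorem \ref{restated}(1) we have $R(\lambda)\le ck+Ck^{8/9}$ for an absolute constant $C$. So Assertion (1) follows from Theorem \ref{restated}(2). Assertion (2) follows from Theorem \ref{restated}(3) with $c'=c-\epsilon/2$.
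\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
Fix $\delta>0$, and let $k$ be large. For $\lambda=\log(2k/c)-\delta$, Theorem \ref{restated}(1) gives $R(\lambda)\le k-1$, and so $\lambda_k\ge\lambda$ by Theorem \ref{restated}(2). For $\lambda=\log(2k/c)+\delta$, Theorem \ref{restated}(3) provides a $k$-free manifold in which every set $S_\lambda(P)$ contains more than $k$ independent elements. Hence $\lambda_k\le\lambda$.
\end{proof}

\begin{remark}\label{cyclic}
In \cite[Theorem 5.2]{GS} the bound is stated for sets of maximal cyclic subgroups that contain non-trivial elements of $S_\lambda(P)$. Our results hold in that formulation too. Suppose that some of these cyclic groups generate a group of rank at least $j$, where $j\le k$. Then some of them generate a free group of rank exactly $j$. Its rational homology is spanned by elements of $S_\lambda(P)$, so $S_\lambda(P)$ contains $j$ independent elements. Thus the upper bounds carry over. The lower bounds carry over because the elements in Theorem \ref{restated}(3) generate maximal cyclic subgroups.
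\end{remark}

\end{document}
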